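\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\m}{{\mathbf m}}

\begin{document}

\title[Disjointness for non-classical exchanges]{An elementary proof of disjointness for almost every non-classical exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chaika and Gadre proved that a given ergodic transformation is disjoint from almost every irreducible non-classical interval exchange that has an orientation preserving band. We give a short proof that uses neither Rauzy induction nor the Teichm\"uller flow. It rests on the fact that the first $n$ iterates of the singularities cut the parameter space into convex polytopes, each with boundedly many vertices, all rational with denominator $O(n)$. The only result on exchanges that we quote is that almost every irreducible one has no connection and is minimal.
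\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This paper concerns joinings of non-classical interval exchanges. These maps are among the linear involutions of Danthony and Nogueira \cite{Dan-Nog}, and they play the role for quadratic differentials that classical interval exchanges play for abelian differentials. They are defined in Section~\ref{niem}.

A \emph{joining} of two measure preserving transformations of Lebesgue probability spaces is an invariant measure for their product that projects to the two given measures. The transformations are \emph{disjoint} if product measure is their only joining. Chaika \cite{Cha} showed that a given ergodic transformation is disjoint from almost every classical exchange, and Chaika and Gadre \cite[Theorem 1.1]{Cha-Gad} extended this as follows.

\begin{theorem}[Chaika--Gadre]\label{disjoint}
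Let $(X,\mu,T)$ be ergodic, and let $\pi$ be an irreducible generalized permutation with an orientation preserving band. Then almost every non-classical exchange with combinatorics $\pi$ is disjoint from $T$.
\end{theorem}

Our purpose is to give a simpler proof. As in \cite{Cha, Cha-Gad}, the criterion of Hahn and Parry \cite{Hah-Par} reduces the theorem to a spectral statement.

\begin{theorem}\label{singular}
Let $\pi$ be as above and let $\sigma$ be a probability measure on the unit circle $\T$. For almost every exchange with combinatorics $\pi$, the spectral measure of every $L^2$ function of mean zero is singular to $\sigma$.
\end{theorem}

\begin{remark}
The orientation preserving band is needed, since without one $-1$ is always an eigenvalue. It enters in the last lines of the proof of Theorem~\ref{tot-erg}.
\end{remark}

The proof in \cite{Cha-Gad}, the only earlier one we know, goes through Rauzy induction. It uses the structure of the Rauzy diagram \cite{Boi-Lan}, and the uniform distortion theorem, strong normality theorem and Jacobian estimates of \cite{Gad}. From these it derives cyclic approximations, proves total ergodicity by following column sums modulo a prime, and then runs the argument of \cite{Cha}. More recently, weak mixing of typical linear involutions in genus greater than one has been studied in \cite{Gor}, also by renormalization.

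We use none of these results. Instead we group the parameters into \emph{cells}, according to the order of the first $n$ iterates of the singularities. A cell is convex, so shrinking it towards a vertex gives a \emph{corner} whose relative measure is known exactly. This takes the place of all distortion estimates. Corners show that the iterates of the singularities are usually well separated, which gives total ergodicity. On each corner, twice the denominator of the vertex is a rigidity time. Finally, the sum of the vertices is a lattice point that identifies the cell, so the sum of their denominators is unlikely to fall in a given sparse set. Beyond Theorem~\ref{keane} below, only textbook facts are needed. In particular, ergodicity of the exchanges is proved and not quoted.

Several ingredients are borrowed. The condition on the shortest gap used in Section~\ref{ergodic} is Boshernitzan's \cite{Bos}, in the form given by Veech \cite{Vee3}. Boshernitzan proved by elementary means that it is typical for classical exchanges, and Lemma~\ref{vertices}(1), Proposition~\ref{short} and Theorem~\ref{tot-erg} adapt this circle of ideas. Cells generalize Farey intervals; compare the Farey cells of \cite{Lop-Roc} and the simplicial systems of \cite{Ker}. Lemma~\ref{vertices}(2) is the standard bound for vertex cycles of a train track \cite[Lemma 2.2]{Ham}. Rigidity near a periodic exchange is Veech's mechanism \cite{Vee2}, and bounding the probability of a rigidity time by a lattice point count times a volume is Chaika's idea \cite{Cha}. Proving singularity one frequency at a time by Fubini's theorem is familiar from Schr\"odinger operators \cite{Dei-Sim}. What we add is that the whole argument can be carried out on cells of a fixed depth, using only their corners and the sums of their vertices. We do not reprove the other results of \cite{Cha-Gad}, on rigidity sequences inside sets of density one and on vertical flows.

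\subsection*{Outline of the paper:} Section~\ref{niem} fixes the definitions. Section~\ref{cells} describes the cells and their vertices. Section~\ref{gaps} bounds the gaps between iterates of singularities from below and above. Section~\ref{rigidity} produces and counts rigidity times. Section~\ref{ergodic} treats total ergodicity, and Section~\ref{final} proves the two theorems.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Non-classical Interval Exchanges}\label{niem}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\A$ be a set of $d$ letters, called \emph{bands}. A \emph{generalized permutation} $\pi$ is a table with two rows in which each band appears exactly twice. A band is \emph{orientation preserving} if it appears once in each row. The other bands are \emph{orientation reversing}. They form two sets $\A_+$ and $\A_-$, belonging to the top and bottom rows, and non-classical means that both sets are non-empty. Put
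\[
V=\Bigl\{\lambda\in\R^\A : \sum_{\alpha\in\A_+}\lambda_\alpha=\sum_{\alpha\in\A_-}\lambda_\alpha\Bigr\},\qquad |\lambda|=\sum_{\alpha\in\A}\lambda_\alpha .
\]
The parameter space $W$ is the set of positive $\lambda\in V$ with $|\lambda|=1$. It has dimension $d-2$, and $\m$ denotes its normalized Lebesgue measure.

Given a positive $\lambda\in V$, let $Y=I_+\sqcup I_-$ consist of two copies of $(0,|\lambda|)$, with Lebesgue measure $\ell$, and let $\epsilon$ swap the copies. Cut $I_+$ and $I_-$ from left to right into open intervals of lengths $\lambda_\alpha$, following the top and bottom rows of $\pi$. The two intervals labelled $\alpha$ are the \emph{ends} of $\alpha$. Let $\Sigma$ be the set of $2d-2$ cut points.

We orient $I_+$ from left to right and $I_-$ \emph{from right to left}. Whenever $A$ and $A'$ are the two ends of a band, the \emph{exchange} $S=S_\lambda$ maps $A$ onto $\epsilon A'$ by the isometry that respects these orientations. Thus $S$ is an $\ell$-preserving bijection from $Y\setminus\Sigma$ to $Y\setminus\epsilon\Sigma$, and $S^{-1}=\epsilon S\epsilon$.

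The \emph{itinerary} of length $k$ of a point $x$ is the list of ends containing $x,Sx,\dots,S^{k-1}x$. The points with a given itinerary form an interval, on which $S^k$ is an isometry respecting orientation.

\subsection*{Irreducibility:} Following Boissy and Lanneau \cite{Boi-Lan}, $\pi$ is \emph{irreducible} if it arises from an appropriate cross section of the vertical foliation of a quadratic differential; they give an equivalent combinatorial criterion. We need only the following analog of Keane's theorem. A \emph{connection} is a relation $S^kx\in\Sigma$ with $x\in\epsilon\Sigma$ and $k\geqslant0$.

\begin{theorem}[{\cite[Theorem B(2)]{Boi-Lan}}]\label{keane}
If $\pi$ is irreducible, then for almost every $\lambda\in W$ the exchange $S_\lambda$ has no connection and is minimal.
\end{theorem}

The result is stated there for dynamically irreducible $\pi$ and admissible $\lambda$. As noted just before it, an irreducible $\pi$ is dynamically irreducible and all its parameters are admissible.

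We call the parameters in Theorem~\ref{keane} \emph{generic}. A generic exchange has no periodic point. From now on $\pi$ is fixed as in Theorem~\ref{disjoint}, and constants in $O(\cdot)$ depend only on $\pi$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cells}\label{cells}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection*{Gaps and blocks:} Fix a generic $\lambda$ and a \emph{depth} $n\geqslant1$. Let
\[
D_n=\{S^{-k}a : a\in\Sigma,\ 0\leqslant k<n\},\qquad D_0=\varnothing .
\]
Then $S^n$ is a homeomorphism from $Y\setminus D_n$ to $Y\setminus\epsilon D_n$. The points $S^{-k}a$ and $\epsilon S^{-k}a=S^k\epsilon a$, with $a\in\Sigma$ and $0\leqslant k<n$, are the \emph{marked points}. Since there is no connection, they are all defined and distinct. They cut $Y$ into open intervals called \emph{gaps}, which are permuted by $\epsilon$. The number of gaps is $(4d-4)n+2$, which lies between $n$ and $4dn$.

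A \emph{block} is a component $P$ of $Y\setminus(D_n\cup\epsilon D_{n-1})$. The images $SP$ of the blocks are the components of $Y\setminus(D_{n-1}\cup\epsilon D_n)$. So, up to marked points, both $P$ and $SP$ are unions of consecutive gaps. Call $P$ \emph{special} unless both are single gaps. The blocks contain only $2d-2$ marked points in all, and so do their images. Hence there are at most $4d-4$ special blocks, at most $6d$ gaps lie in special blocks, and each $P$ or $SP$ contains at most $2d$ gaps.

Form the directed graph whose nodes are the blocks and whose edges are the gaps, where the gap $e$ runs from $P'$ to $P$ if $e\subset SP'\cap P$. This is a Rauzy graph of $S$. All points of a block have the same itinerary of length $n$. So if the edge $e'$ follows the edge $e$, the itinerary of $e'$ begins with the last $n-1$ terms of that of $e$. Consequently, \emph{the ends containing the successive edges of any path of length $n$ spell out the itinerary of its first edge}.

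A \emph{circulation} is a family of real weights $w=(w_e)$ on the gaps such that
\[
\sum_{e\subset P}w_e=\sum_{e\subset SP}w_e\qquad\text{for every block }P .
\]
If $P$ is a block then so is $\epsilon SP$, and its image is $\epsilon P$. Therefore $\epsilon w=(w_{\epsilon e})$ is a circulation whenever $w$ is. We call $w$ \emph{symmetric} if $\epsilon w=w$.

\subsection*{Varying the widths:}

\begin{definition}
The \emph{cell} of depth $n$ of a generic $\lambda$ is the cone $C$ of all positive vectors in $V$ whose marked points are defined, are distinct, and lie on $I_+$ and $I_-$ in the same order as the corresponding marked points of $\lambda$. We write $\m(C)$ for $\m(C\cap W)$.
\end{definition}

The cells of depth $n$ give a finite partition of almost all of $W$, which is refined as $n$ grows. The order of the marked points determines the graph, because $S$ keeps the blocks in each end in order. It therefore determines the itineraries of the gaps. It also determines which branch of $S^{-1}$ applies to each $S^{-k}a$. By induction on $k$, the positions of the marked points are given on $C$ by linear forms with integer coefficients, and $C$ is defined by strict linear inequalities. So $C$ is open in $V$, and the length of each gap $e$ is given on $C$ by an integer linear form $g_e$.

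\begin{lemma}\label{cone}
The map $g=(g_e)$ is a linear isomorphism from $V$ to the space of symmetric circulations. It identifies $C$ with the positive ones, and $V\cap\Z^\A$ with the integral ones.
\end{lemma}

\begin{proof}
For $\lambda\in C$, the weights $g(\lambda)$ form a positive symmetric circulation, and $\lambda_\alpha$ is the total weight of the gaps in an end of $\alpha$. Since $C$ is open, the linear identities involved hold on all of $V$. So $g$ is an injection into the symmetric circulations, and $g(\lambda)$ is integral exactly when $\lambda$ is.

Conversely, let $w$ be a positive symmetric circulation. Resize each gap $e$ to length $w_e$. Then $P$ and $SP$ still have equal lengths, so we can map one to the other by the isometry respecting orientation. Adjacent blocks in an end $A$ have adjacent images, so these maps fit together into an isometry from $A$ to $\epsilon A'$. By symmetry, $I_+$ and $I_-$ still have equal lengths and $\epsilon$ is still the swap, so $A$ and $A'$ have equal lengths. We have thus built an exchange $S_{\lambda'}$ with combinatorics $\pi$, in which the relations $S(S^{-k}a)=S^{-k+1}a$ between marked points persist. Hence $\lambda'\in C$ and $g(\lambda')=w$. Finally, the positive symmetric circulations form a non-empty open subset of the symmetric ones, so $g$ is onto.
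\end{proof}

Thus $\overline C$ is the pointed polyhedral cone on which all $g_e\geqslant0$. The \emph{vertices} of $C$ are the primitive integer vectors $v$ on the extreme rays of $\overline C$. The set $\overline{C\cap W}$ is the convex hull of the points $v/|v|$, and each $g_e$ is at least $1$ at some vertex. Note that $\sum_e g_e(v)=2|v|$.

\begin{lemma}\label{vertices}
Let $C$ be a cell of depth $n$.
\begin{enumerate}
\item At most $6d$ of the forms $g_e$ are distinct.
\item Every vertex $v$ has $g_e(v)\in\{0,1,2\}$ for all $e$.
\end{enumerate}
In particular, $C$ has at most $3^{6d}$ vertices, and each satisfies $|v|\leqslant 4dn$.
\end{lemma}

\begin{proof}
(1) If $e$ is not in a special block, then $Se$ is a gap and $g_{Se}=g_e$. A generic exchange has no periodic point, so on repeating this step we reach one of the at most $6d$ gaps in special blocks.

(2) A non-negative circulation on a finite directed graph is a non-negative combination of indicator functions $c$ of simple directed cycles. A symmetric one is therefore a non-negative combination of the symmetric circulations $c+\epsilon c$. So each extreme ray contains one of these, and they have entries in $\{0,1,2\}$.
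\end{proof}

For a vertex $v$ and $0<t\leqslant1$, define the \emph{corner}
\[
C(v,t)=(1-t)\frac{v}{|v|}+t\,(C\cap W).
\]
It lies in $C\cap W$ by convexity, and
\begin{equation}\label{corner}
\m(C(v,t))=t^{d-2}\,\m(C).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Gap estimates}\label{gaps}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we show that, for most parameters, all gaps of depth $n$ have length comparable to $1/n$. Let $\rho_n=\rho_n(\lambda)$ be the length of the shortest one.

\begin{proposition}\label{short}
For all $n\geqslant1$ and $\delta>0$, we have $\m\{\rho_n<\delta/n\}=O(\delta)$.
\end{proposition}

\begin{proof}
We may assume $4d\delta<1$. Fix a cell $C$ and a form $g_e$, and choose a vertex $v$ with $g_e(v)\geqslant1$. On the corner $C(v,1-4d\delta)$ we have $g_e\geqslant 4d\delta/|v|\geqslant\delta/n$. By \eqref{corner}, the rest of $C\cap W$ has measure $O(\delta)\,\m(C)$. Now sum over the at most $6d$ distinct forms, and then over the cells.
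\end{proof}

For $K\geqslant 8$, call a cell $C$ of depth $n$ \emph{$K$-balanced} if $|v|\geqslant n/K$ for all its vertices. In that case Lemma~\ref{vertices} and convexity give
\begin{equation}\label{long}
g_e\leqslant 2K/n\quad\text{on }C\cap W,\text{ for every gap }e.
\end{equation}
Let $B_n(K)$ be the part of $W$ covered by the $K$-balanced cells of depth $n$.

\begin{proposition}\label{balanced}
For all $n\geqslant1$ and $K\geqslant8$, we have $\m(W\setminus B_n(K))=O(1/K)$.
\end{proposition}

We need a lemma, which will be used again for total ergodicity.

\begin{lemma}\label{separation}
Let $\lambda$ be generic and $1\leqslant k\leqslant n$. If $x$ and $S^kx$ lie in the same component of $Y$, then $|S^kx-x|\geqslant\rho_n$.
\end{lemma}

\begin{proof}
The map $S^k$ translates the component of $Y\setminus D_k$ containing $x$ onto a component of $Y\setminus\epsilon D_k$. The translation is non-zero, as there is no periodic point. So its size is the distance between two distinct endpoints of gaps.
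\end{proof}

\begin{proof}[Proof of Proposition~\ref{balanced}]
Put $h=\lfloor 2n/K\rfloor\leqslant n/4$. Suppose that the cell of a generic $\lambda$ has a vertex with $|v|<n/K$. The support of $g(v)$ has at most $2|v|\leqslant h$ edges, and it contains a directed cycle. Let $x$ be a point in a gap on this cycle. Going round the cycle repeatedly, we see that the itinerary of length $n$ of $x$ under $S_\lambda$ is the beginning of a periodic sequence $A_0A_1\cdots$, with least period $k\leqslant h$.

For $0\leqslant i<k$, let $H_i$ be the interval of points with itinerary $A_i\cdots A_{i+k-1}$. These itineraries are distinct because $k$ is least, so the $H_i$ are disjoint. For $0\leqslant j\leqslant n-k$, the point $S^jx$ lies in $H_{j\bmod k}$. In particular $S^kH_i$ meets $H_i$, so $S^k$ acts on $H_i$ as a translation, of size at least $\rho_h$ by Lemma~\ref{separation}. The $n-k+1$ points $S^jx$ thus form $k$ arithmetic progressions, one in each $H_i$, and
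\[
2\geqslant\sum_i\ell(H_i)\geqslant(n-2k+1)\rho_h>n\rho_h/2 .
\]
Hence $\rho_h<4/n\leqslant 8/(Kh)$. By Proposition~\ref{short}, this holds on a set of measure $O(1/K)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rigidity times}\label{rigidity}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proposition}\label{rigid}
Let $v$ be a vertex of a $K$-balanced cell $C$, let $0<t\leqslant1/2$, and let $\lambda\in C(v,t)$. Then $S_\lambda^{2|v|}x$ lies in the same gap as $x$, for all $x$ outside a set of measure $O(Kt)$.
\end{proposition}

\begin{proof}
Write $(e,s)$ for the point of the gap $e$ at distance $s\in(0,g_e)$ from its initial endpoint. Let a block $P$ consist of the gaps $e_1,e_2,\dots$ and let $SP$ consist of $e'_1,e'_2,\dots$, listed along the orientation. For any parameter in $C$,
\begin{equation}\label{address}
S(e_i,s)=\Bigl(e'_j,\ s+\sum_{r<i}g_{e_r}-\sum_{r<j}g_{e'_r}\Bigr),
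\end{equation}
where $j$ is the index for which the second coordinate lies in $(0,g_{e'_j})$. The shift in the second coordinate is zero unless $P$ is special. Since $g(v)$ is a circulation, the same formula with the weights $g(v)$ defines a map $S_v$, bijective up to finitely many points. Here gaps of weight zero are empty.

\subsubsection*{Step 1:} We show that $S_v$ is periodic. It permutes the $2|v|$ unit intervals $\{e\}\times(i,i+1)$, $0\leqslant i<g_e(v)$, by translations. Take a cycle of this permutation, of length $k$, and let $c_e$ be the number of its intervals in $e$. Then $c$ is a circulation and $0\leqslant c+\epsilon c\leqslant 2g(v)$. As $v$ is extreme and primitive, $c+\epsilon c$ equals $g(v)$ or $2g(v)$. Summing the entries gives $k=|v|$ or $k=2|v|$.

So in $2|v|$ steps an orbit returns to its starting point, having visited each unit interval at most twice. It visits each gap at most four times, and hence special blocks at most $24d$ times.

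\subsubsection*{Step 2:} We compare $S_\lambda$ with $S_v$. Rescale $\lambda$ to $|v|\lambda/(1-t)=v+\xi$, where $\xi$ is $t|v|/(1-t)$ times a point of $C\cap W$. By Lemma~\ref{vertices} and \eqref{long},
\[
0<g_e(\xi)\leqslant\eta:=16dKt\qquad\text{for all }e.
\]
Passing from $v$ to $v+\xi$ lengthens every gap. It changes the shift in \eqref{address} by at most $2d\eta$ at a special block, and not at all elsewhere. Along $2|v|$ steps of an $S_v$-orbit these changes add up to at most $48d^2\eta$.

Now let $0<s<g_e(v)$, with $s$ at distance more than $48d^2\eta$ from $\Z$. By induction, the orbits of $(e,s)$ under $S_v$ and $S_{v+\xi}$ pass through the same unit intervals for $2|v|$ steps. In particular the second orbit returns to $e$. Such points have total length at least $2|v|(1-96d^2\eta)$, out of $2|v|/(1-t)$, which is a proportion $1-O(Kt)$.
\end{proof}

A sum of boundedly many rigidity times is again a rigidity time. For this reason it will be enough to control the distribution of
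\[
N(C)=\sum_{v\text{ a vertex of }C}|v| .
\]
By Lemma~\ref{vertices}, $N(C)=O(n)$ for cells of depth $n$.

\begin{proposition}\label{count}
For each integer $N$, the $K$-balanced cells of depth $n$ with $N(C)=N$ have total measure $O(K^{d-1}/n)$.
\end{proposition}

\begin{proof}
Let $u$ be the sum of the vertices of $C$. Every $g_e$ is positive at $u$, so $u\in C$, and distinct cells have distinct $u$. An integer point of $V$ with $|u|=N$ is determined by $d-2$ of its coordinates, omitting one in $\A_+$ and one in $\A_-$. So $O(n^{d-2})$ cells have $N(C)=N$.

The measure $\m(C)$ is a constant times the volume of $\{\lambda\in C:|\lambda|\leqslant1\}$, where volume is normalized so that $V\cap\Z^\A$ has covolume one. Choose $d-1$ linearly independent forms among the $g_e$. They define an isomorphism $V\to\R^{d-1}$ that sends integer points to integer points, and so does not decrease volume. If $C$ is $K$-balanced, then by \eqref{long} the image of our set lies in a cube of side $2K/n$. Hence $\m(C)=O((K/n)^{d-1})$, and we multiply the two bounds.
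\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Total ergodicity}\label{ergodic}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{theorem}\label{tot-erg}
For almost every $\lambda\in W$, all the powers $S_\lambda^p$, $p\geqslant1$, are ergodic for $\ell$.
\end{theorem}

\begin{proof}
By Proposition~\ref{short}, the set where $n\rho_n<\delta$ for all large $n$ has measure $O(\delta)$. So we may assume that $\lambda$ is generic and that, for some $\delta>0$, we have $n\rho_n\geqslant\delta$ for infinitely many $n$. We consider only these $n$. Note that $\rho_n\leqslant 2/n$.

Let $E$ be $S^p$-invariant. Suppose that both $E$ and its complement have positive measure in the same component of $Y$. For large $n$, slide an open interval of length $\rho_n$ from a density point of one set to a density point of the other. On the way we find an interval $J$ in which $E$ has proportion exactly $1/2$.

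The interval $J$ contains at most one marked point, so it misses $D_n$ or it misses $\epsilon D_n$. Accordingly, either $J,SJ,\dots,S^nJ$ or $J,S^{-1}J,\dots,S^{-n}J$ are intervals of length $\rho_n$. They are disjoint by Lemma~\ref{separation}. At least $n/p$ of them have exponent divisible by $p$, and $E$ has proportion $1/2$ in each of these. Their union $U_n$ has measure at least $\delta/p$. So the set of points lying in infinitely many $U_n$ has positive measure, contrary to the Lebesgue density theorem.

Thus, up to null sets, every $S^p$-invariant set is one of $\varnothing,I_+,I_-,Y$. If $I_+$ and $I_-$ were $S^p$-invariant, then $SI_+$ would be too, and so it would equal $I_+$ or $I_-$. But $SI_+$ contains an interval of $I_+$, coming from an orientation preserving band, and an interval of $I_-$, coming from a band in $\A_+$.
\end{proof}

\begin{corollary}\label{generate}
The cells of all depths generate the Borel sets of $W$, up to null sets.
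\end{corollary}

\begin{proof}
Fix a band $\alpha$, and let $F_n(x)$ be the proportion of the points $x,\dots,S^{n-1}x$ that lie in an end of $\alpha$. On each gap of depth $n$, the function $F_n$ has a constant value that depends only on the cell. Let $\psi_n(\lambda)$ be the arithmetic mean of these values, so that $\psi_n$ is constant on cells of depth $n$. There are at least $n$ gaps, each of length at least $\rho_n$, so
\[
|\psi_n(\lambda)-\lambda_\alpha|\leqslant\frac1{n\rho_n}\int_Y|F_n-\lambda_\alpha|\,d\ell .
\]
By the ergodic theorem, the integral tends to zero for almost every $\lambda$. With Proposition~\ref{short}, this gives $\psi_n\to\lambda_\alpha$ in measure. So every coordinate is measurable with respect to the cells, up to null sets.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{disjoint}}\label{final}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

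\begin{proof}[Proof of Theorem~\ref{singular}]
The space $Y$ is the same for all $\lambda\in W$. Choose functions $f_1,f_2,\dots$ of mean zero, bounded by $1$ and $1$-Lipschitz on each of $I_\pm$, whose span is dense among the mean zero functions in $L^2(\ell)$. Let $\sigma_{i,\lambda}$ be the spectral measure of $f_i$ for $S_\lambda$, and put $\sigma_\lambda=\sum_i2^{-i}\sigma_{i,\lambda}$. The spectral measure of any mean zero function is absolutely continuous with respect to $\sigma_\lambda$, so we must show that $\sigma_\lambda\perp\sigma$ almost surely.

Let $\phi(\lambda,z)$ be the minimum of $1$ and the density at $z$ of the absolutely continuous part of $\sigma_\lambda$ with respect to $\sigma$. We may take $\phi$ jointly measurable: the Fourier coefficients of $\sigma_\lambda$ are measurable in $\lambda$, and the density is the limit of $\sigma_\lambda(J)/\sigma(J)$ over dyadic arcs $J$ shrinking to $z$. Let $\nu=\phi\cdot(\m\times\sigma)$. Then
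\[
\nu\leqslant\m\times\sigma\qquad\text{and}\qquad\phi(\lambda,\cdot)\,\sigma\leqslant\sigma_\lambda ,
\]
and our goal is to prove $\nu=0$. Fix $K\geqslant8$, write $B_n=B_n(K)$, and put $N_n(\lambda)=N(C)$, where $C$ is the cell of depth $n$ containing $\lambda$.

\subsubsection*{Step 1:} We claim that
\begin{equation}\label{near}
\lim_{n\to\infty}\int_{B_n\times\T}\bigl|z^{2N_n(\lambda)}-1\bigr|^2\,d\nu=0 .
\end{equation}
Let $\phi_n(\lambda,z)$ be the $\m$-average of $\phi(\cdot,z)$ over the cell of depth $n$ containing $\lambda$. By Corollary~\ref{generate} and the martingale theorem, $\phi_n\to\phi$ in $L^1(\m\times\sigma)$.

Fix $0<t\leqslant1/2$. Let $v$ be a vertex of a $K$-balanced cell $C$ of depth $n$, and put $\chi_v(z)=|z^{2|v|}-1|^2\leqslant4$. For $\lambda\in C(v,t)$, Proposition~\ref{rigid} and \eqref{long} give
\[
\int_\T\chi_v\,d\sigma_\lambda=\sum_i2^{-i}\bigl\|f_i\circ S_\lambda^{2|v|}-f_i\bigr\|_2^2=O(Kt+K^2/n^2).
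\]
Since $\phi_n(\cdot,z)$ is constant on the cell, this bound passes from the corner to the whole cell. Indeed, integrating against $\m\times\sigma$ and using \eqref{corner},
\[
\int_{C\times\T}\chi_v\phi=t^{2-d}\int_{C(v,t)\times\T}\chi_v\phi_n
\leqslant O(Kt+K^2/n^2)\,\m(C)+4t^{2-d}\int_{C\times\T}|\phi_n-\phi| .
\]
We also have $|z^{2N(C)}-1|\leqslant\sum_v|z^{2|v|}-1|$, and hence $|z^{2N(C)}-1|^2\leqslant3^{6d}\sum_v\chi_v(z)$. Summing over vertices and cells, we bound the integral in \eqref{near} by
\[
O\bigl(Kt+K^2/n^2+t^{2-d}\|\phi_n-\phi\|_1\bigr).
\]
Let $n\to\infty$ and then $t\to0$ to get the claim.

\subsubsection*{Step 2:} For $\theta>0$, let
\[
Z_n=\bigl\{(\lambda,z)\in B_n\times\T:\ |z^{2N_n(\lambda)}-1|<\theta\bigr\}.
\]
Suppose $z$ is not a root of unity. Then the powers of $z^2$ are equidistributed. So among the $O(n)$ possible values $N$ of $N_n$, at most $O(\theta n)+o(n)$ satisfy $|z^{2N}-1|<\theta$. By Proposition~\ref{count},
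\[
\limsup_{n\to\infty}\ \m\{\lambda:(\lambda,z)\in Z_n\}=O(K^{d-1}\theta),
\]
with a constant independent of $z$. By Theorem~\ref{tot-erg}, almost every $\sigma_\lambda$ gives no mass to the roots of unity, so these $z$ contribute nothing to $\nu$. Fubini's theorem and Fatou's lemma now give $\limsup_n\nu(Z_n)=O(K^{d-1}\theta)$.

\subsubsection*{Step 3:} For every $n$,
\[
\nu(W\times\T)\leqslant\m(W\setminus B_n)+\nu(Z_n)+\theta^{-2}\int_{B_n\times\T}\bigl|z^{2N_n(\lambda)}-1\bigr|^2\,d\nu .
\]
By Proposition~\ref{balanced} and the first two steps, $\nu(W\times\T)=O(1/K+K^{d-1}\theta)$. Letting $\theta\to0$ and then $K\to\infty$ gives $\nu=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{disjoint}]
This is the argument of Hahn and Parry. Let $\sigma$ represent the maximal spectral type of $T$, and let $\lambda$ satisfy the conclusion of Theorem~\ref{singular}. Let $\kappa$ be a joining of $(X,\mu,T)$ and $(Y,\ell/2,S_\lambda)$. Take $F\in L^2(\mu)$, and $G\in L^2(\ell)$ of mean zero. As elements of $L^2(\kappa)$ they keep their spectral measures, which are mutually singular. By the spectral theorem they are orthogonal; if $T$ is not invertible, apply it to a unitary extension of the Koopman isometry. So $\int F(x)\overline{G(y)}\,d\kappa=0$ for all such $F$ and $G$, and $\kappa$ is the product measure.
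\end{proof}

\begin{thebibliography}{99}

\bibitem{Boi-Lan} C. Boissy and E. Lanneau, \emph{Dynamics and geometry of the Rauzy--Veech induction for quadratic differentials}, Ergodic Theory Dynam. Systems \textbf{29} (2009), 767--816; arXiv:0710.5614.

\bibitem{Bos} M. Boshernitzan, \emph{A condition for minimal interval exchange maps to be uniquely ergodic}, Duke Math. J. \textbf{52} (1985), 723--752.

\bibitem{Cha} J. Chaika, \emph{Every ergodic transformation is disjoint from almost every interval exchange transformation}, Ann. of Math. (2) \textbf{175} (2012), 237--253; arXiv:0905.2370.

\bibitem{Cha-Gad} J. Chaika and V. Gadre, \emph{Every transformation is disjoint from almost every non-classical exchange}, arXiv:1110.2474.

\bibitem{Dan-Nog} C. Danthony and A. Nogueira, \emph{Measured foliations on nonorientable surfaces}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{23} (1990), 469--494.

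\bibitem{Dei-Sim} P. Deift and B. Simon, \emph{Almost periodic Schr\"odinger operators III. The absolutely continuous spectrum in one dimension}, Comm. Math. Phys. \textbf{90} (1983), 389--411.

\bibitem{Gad} V. Gadre, \emph{Dynamics of non-classical interval exchanges}, Ergodic Theory Dynam. Systems \textbf{32} (2012), 1930--1971; arXiv:0906.2563.

\bibitem{Gor} E. Gordillo Herrer\'ias, \emph{Weak mixing property for linear involutions}, arXiv:2503.18909.

\bibitem{Hah-Par} F. Hahn and W. Parry, \emph{Some characteristic properties of dynamical systems with quasi-discrete spectra}, Math. Systems Theory \textbf{2} (1968), 179--190.

\bibitem{Ham} U. Hamenst\"adt, \emph{Train tracks and the Gromov boundary of the complex of curves}, arXiv:math/0409611.

\bibitem{Ker} S. Kerckhoff, \emph{Simplicial systems for interval exchange maps and measured foliations}, Ergodic Theory Dynam. Systems \textbf{5} (1985), 257--271.

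\bibitem{Lop-Roc} A. O. Lopes and L. F. C. da Rocha, \emph{Invariant measures for Gauss maps associated with interval exchange maps}, Indiana Univ. Math. J. \textbf{43} (1994).

\bibitem{Vee2} W. Veech, \emph{The metric theory of interval exchange transformations I. Generic spectral properties}, Amer. J. Math. \textbf{106} (1984), 1331--1359.

\bibitem{Vee3} W. Veech, \emph{Boshernitzan's criterion for unique ergodicity of an interval exchange transformation}, Ergodic Theory Dynam. Systems \textbf{7} (1987), 149--153.

\end{thebibliography}

\end{document}
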